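\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Stable Matching Is Almost as Hard as Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A clearinghouse that can only ask participants to compare two potential partners can find a stable matching by sorting every list and running deferred acceptance. With $m$ acceptable pairs and lists of length at most $d$, this takes $O(m\log d)$ comparisons, whereas $2m$ suffice to check the result. We show that every deterministic procedure needs $\Omega(m\log d)$ comparisons for all $d$ up to $m^{c/\log\log m}$, where $c>0$ is a constant. With no restriction on the lists, the worst-case number of comparisons therefore lies between $\Omega(m\log m/\log\log m)$ and $O(m\log m)$. This answers, up to the factor $\log\log m$, the version for incomplete lists of a question of Gonczarowski, Nisan, Ostrovsky and Rosenbaum. We do not resolve the case of complete lists.
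\end{abstract}

\maketitle

\noindent\emph{Keywords}: Market Design, Stable Matching, Preference Elicitation, Query Complexity.

\section{Introduction}

Centralized matching markets usually begin by collecting a ranking from every participant. Students rank schools, doctors rank hospitals, and the deferred acceptance algorithm (DA) of \citet{GS} turns these rankings into a stable matching. Forming a ranking takes effort, and much of that effort appears to be unnecessary after the fact. To confirm that a matching is stable, each participant only has to compare her partner with each alternative. She never has to compare two alternatives with each other.

A designer might therefore hope to ask fewer questions by choosing them adaptively. With $n$ agents on each side and complete lists, sorting takes $O(n^2\log n)$ pairwise comparisons and checking takes $O(n^2)$. \citet[Open Problem 1.1]{GNOR} ask how many comparisons are needed to \emph{find} a stable matching. They observe that a lower bound above the cost of checking may be hard to prove, even for deterministic algorithms, because it cannot rest on the length of a certificate.

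In this paper, we study the question for markets in which lists may be incomplete, and measure the size of a market by its number $m$ of acceptable pairs. We show that sorting every list is optimal, up to a constant factor, for list lengths up to $m^{c/\log\log m}$ (Theorem \ref{thm:main}). For unrestricted lengths, it follows that no deterministic procedure improves on the worst-case cost of sorting by more than a factor of order $\log\log m$ (Corollary \ref{cor:main}). These bounds hold even though the designer knows the acceptable pairs in advance, has unlimited computing power, and is content with any stable matching.

The main difficulty is that a designer can guess. She can try cutoffs for the schools, observe where demand is excessive, and discard large parts of the lists, as in a binary search. To force her to sort, we must make her try a constant fraction of all possible cutoffs, almost everywhere in the market. We start from a small device in which her first guess is always wrong, and nest it within itself. Repeating the device makes the set of cutoffs that she has tried spread at a positive speed. We also periodically double the number of cutoffs. This opens gaps in that set, but the spreading closes them faster than the doubling widens them (Proposition \ref{prop:tables}). As a result, the number of cutoffs that must be tried is almost exponential in the depth of the nesting. We then realize the construction in a one-to-one market (Propositions \ref{prop:switches} and \ref{prop:market}).

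To sum up, finding a stable matching by deterministic comparisons is, in the worst case, almost as costly as learning all preferences. Our markets are sparse, so the result gives no new bound for complete lists. It also makes no claim about randomized procedures.

\subsection*{Related Literature}

This paper is mainly related to two strands of the literature. The first concerns the information required by stability. \citet{NH} prove a quadratic lower bound for queries to entries and ranks of complete lists. \citet{Segal} proves one for communication, and \citet{GNOR}, the paper closest to ours, extend it to randomized algorithms with arbitrary Boolean queries to either side. \citet{Rosenbaum} does the same for roommates. These bounds are linear in the number of acceptable pairs. \citet{CL} obtain an additional logarithmic factor when a query reads one bit of the name of a list entry, a model that does not include comparisons. \citet{Bampis} study comparison queries through competitive analysis, mainly when one side's lists are known. In that case DA needs at most one comparison per proposal, so uncertainty on both sides is essential to our result. \citet{GT} ask a related question about computing and verifying DA when priorities are public.

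The second strand separates decision trees from certificates. Recursive composition of a small device is standard there \citep{KRS}, and a device with three mutually exclusive cases appears in \citet{Goos}. The idea of an adversary who writes the decisive information into the last cell to be read comes from the work on pointer functions \citep{GPW,Ambainis}.

We also use several known tools. These are the description of stable matchings by cutoffs \citep{AL}, the simulation of circuits without fan-out by markets with short lists \citep{MS,Sub,CFL}, and drift analysis by exponential moments \citep{Hajek}. We prove the versions that we need.

\section{Examples}\label{sec:examples}

In this section, we illustrate the two ingredients of the construction.

Consider first a group of students and schools in which each pair has a \emph{level} in $\{0,\dots,L-1\}$. Students prefer lower levels and schools prefer higher ones. Suppose that everyone is matched at level $t$. No pair of another level can block, but a pair of level $t$ may, depending on how it is ranked within that level. For a single $t$, the designer can look for such a pair with a constant number of comparisons per pair. If she must look at a constant fraction of all levels, she has to learn the levels of many pairs, at a cost of order $\log L$ each.

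Next, consider why she might have to look at many levels. Take four tables, each with a lower cell (offset $0$) and an upper cell (offset $1$). An answer is stored in four cells, one per table. Which cells hold it depends on a \emph{case} $\kappa\in\{1,2,3\}$, as shown in the first block of Table \ref{tab:cases}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c}
Case $\kappa$ & Offsets $\delta(\kappa,\cdot)$ & Lowest offsets read & Highest offsets read\\ \hline
1 & $(1,1,0,0)$ & $(0,1,0,0)$ & $(1,1,0,0)$\\
2 & $(0,0,0,1)$ & $(0,0,0,1)$ & $(0,1,0,1)$\\
3 & $(0,1,1,0)$ & $(0,1,0,0)$ & $(0,1,1,0)$
\end{tabular}
\medskip
\caption{The three cases.}\label{tab:cases}
\end{table}

Call the cells with offsets $0,1,0$ in tables $1,2,3$ the \emph{triggers}. Case $\kappa$ uses every trigger except the one in table $\kappa$. An adversary can therefore wait until the designer first reads a trigger, and then select the case that does not use it. She ends up reading five cells, whose lowest and highest offsets are shown in the last two blocks of the table.

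Whatever she does, the lowest offsets average $1/4$ and the highest average $1/2$. If each table is built from four smaller ones in the same way, the set of cells that she reads thus keeps widening around a fixed trend of $3/8$ per step.

\section{Model}

A \textbf{market} consists of a simple bipartite graph between \textbf{students} and \textbf{schools}, whose edges are the \textbf{acceptable pairs}, and a \textbf{profile}, which gives each agent a strict ranking of its neighbors. Every agent prefers any neighbor to being unmatched. A matching is \textbf{stable} if no acceptable pair prefer each other to their assignments.

An \textbf{elicitation procedure} is a deterministic algorithm that is given the graph but not the profile. It adaptively makes \textbf{comparisons}, each of which asks one agent which of two neighbors it prefers, and then outputs a stable matching. Let $\mathcal C(m,d)$ be the least worst-case number of comparisons over markets with $m$ acceptable pairs and lists of length at most $d$. Let $\mathcal C(m)=\mathcal C(m,m)$. We write $\log$ for the logarithm in base $2$.

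\begin{thm}\label{thm:main}
There is a constant $C$ such that, for all $d\ge4$ and $m\ge d^{\,C\log\log d}$,
\[
\mathcal C(m,d)=\Theta(m\log d).
\]
The implied constants are absolute.
\end{thm}

Taking $d=\lfloor m^{1/(C\log\log m)}\rfloor$ for large $m$, we obtain the following.

\begin{cor}\label{cor:main}
$\mathcal C(m)=\Omega(m\log m/\log\log m)$ and $\mathcal C(m)=O(m\log m)$.
\end{cor}

The only result on stable matchings that the lower bound uses is that \emph{all stable matchings of a market match the same set of agents} \citep{MW,GSo}. The proof shows that the lower bound already applies to deciding whether one designated student belongs to that set.

\section{Markets That Require Sorting}

In this section, we describe the three layers of the construction. All proofs are in the appendix.

\subsection{Tables}

Fix an integer $k\ge1$, and let
\[
D=\lceil32\ln(8196k)\rceil,\qquad r=100D,\qquad h=kr.
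\]
For $0\le i<h$, let $\lambda_i=2$ if $r$ divides $i$, and $\lambda_i=1$ otherwise. Let $N_0=0$ and $N_{i+1}=\lambda_iN_i+1$. Then $h=O(k\log(k+1))$ and $N:=N_h=r(2^k-1)$.

Consider a complete tree of depth $h$ in which each internal vertex has four children. Its vertices are \textbf{tables}. A table at depth $i$ has \textbf{cells} $0,\dots,N_i$. If $i<h$, its cell $t$ \textbf{sees} the cells $\lambda_it+j$ of each child, where $j\in\{0,1\}$ is the \textbf{offset}. The \textbf{triggers} of $t$ are the cells that it sees with offsets $0,1,0$ in children $1,2,3$. Its \textbf{sources} in case $\kappa$ are the cells that it sees with offset $\delta(\kappa,c)$ in child $c$, for $c=1,\dots,4$.

A cell at depth $i$ holds a \textbf{value} of $b_i$ bits, where $b_0=1$ and $b_{i+1}=2b_i+3$. A value at depth $i+1$ consists of three \textbf{tag bits}, numbered $1,2,3$, and two \textbf{slots} of $b_i$ bits, numbered $0,1$.

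\begin{defn}
An assignment of values to all cells is \textbf{consistent} if each cell of each non-leaf table has a case $\kappa$ such that:
\begin{enumerate}
\item in its two triggers outside child $\kappa$, tag bit $\kappa$ is $1$ and the other tag bits are $0$;
\item its value is the bitwise OR, over $c=1,\dots,4$, of slot $\delta(\kappa,c)$ of its source in child $c$.
\end{enumerate}
\end{defn}

The adversary builds such an assignment gradually, using a bit $\beta$. Initially all cells are open and none has a case. To \textbf{close} a cell $z$, first declare it closed. If $z$ is the cell of the root, give it the value $\beta$. Otherwise, start with the all-zero value and consider in turn each of the at most two cells $t$ that see $z$:
\begin{itemize}
\item If $t$ has no case and $z$ is its trigger in child $c$, give $t$ the case $c$.
\item If $t$ already has a case $\kappa$ and $z$ is one of its sources, do the following. If $z$ is a trigger of $t$, set tag bit $\kappa$ of $z$ to $1$. If the other three sources are closed, close $t$ and copy its value into slot $j$ of $z$, where $j$ is the offset with which $t$ sees $z$.
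\end{itemize}
Only cells of leaves are closed directly. All other cells are closed through this recursion.

\begin{prop}\label{prop:tables}
Suppose that leaf cells are closed one at a time, in any order.
\begin{enumerate}
\item Once all leaf cells are closed, all cells are closed and their values are consistent.
\item Whenever the root cell is closed, at least $4^hN/9600$ leaf cells are closed.
\end{enumerate}
\end{prop}

A consistent assignment can be traced from the root by visiting one cell per table. Proposition \ref{prop:tables} says that the adversary can nevertheless leave the root value undecided until a constant fraction of all leaf cells have been closed.

\subsection{Switches}

Leaf values have many bits, and we do not want the designer to learn a few of them cheaply. We therefore encode them redundantly. Let $L=2^p$ be the least power of two exceeding $N$, so that $2^k\le L\le2N$. Let $b=b_h$ and $R=28b^2$, and let $J$ be a positive integer.

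Each leaf has $R$ \textbf{counters}, numbered $1,\dots,R$. Each counter has $2J$ \textbf{lines}. Each line has one \textbf{switch}, which is on or off, at each \textbf{level} $t\in\{0,\dots,L-1\}$. The number of switches is $S=4^h\cdot2JRL$.

\begin{defn}
A setting of the switches is \textbf{valid with outcome $\beta$} if there is a consistent assignment with root value $\beta$ such that, for every leaf and every cell $t$ of that leaf:
\begin{enumerate}
\item each counter has either $0$ or $J$ switches on at level $t$, and in the latter case we call it \textbf{active} at $t$;
\item for $1\le j\le b$, bit $j$ of the value of $t$ is $1$ if and only if, for some $i$, counters $i$ and $i+j$ are both active at $t$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:switches}
There is a rule for answering successive readings of switches, depending only on the sequence of readings so far, with the following property. If fewer than $S/153600$ switches have been read, the answers extend both to a valid setting with outcome $0$ and to a valid setting with outcome $1$.
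\end{prop}

\subsection{From switches to preferences}

Each line will be represented by a set of \textbf{hidden pairs}, as in the first example of Section \ref{sec:examples}. A \textbf{labeling} gives each hidden pair a level, and \textbf{marks} at most one hidden pair of each line at each level. A switch is on if its line has a marked pair at its level.

\begin{prop}\label{prop:market}
There are integers $J,P\le2^{O(h)}$ for which the following holds. For every integer $G\ge P$ there is a graph with at most $30GS$ acceptable pairs, degrees at most $2L$, a designated student, and disjoint sets of $GL$ hidden pairs, one for each line. Each labeling determines a profile on this graph, such that:
\begin{enumerate}
\item Each list is either independent of the labeling, or sorted by level in a fixed direction. In the latter case, entries other than hidden pairs have fixed levels, and the order of two given entries of equal level depends only on their marks.
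\item If the switches are valid with outcome $\beta$, then the designated student is matched in every stable matching when $\beta=0$, and in none when $\beta=1$.
\end{enumerate}
\end{prop}

In this market, cutoffs select one cell in each table. The cells selected in three sibling tables carry tags that redirect students, and these students in turn sustain the selection. This circular dependence is what prevents the designer from solving the tables one after another. The parameter $G$ lets us make the hidden pairs a constant fraction of all pairs, so that the cost of the remaining machinery is negligible.

\section{Conclusion}

The stability of a matching can be checked with two comparisons per acceptable pair. We showed that finding a stable matching deterministically requires $\Omega(\log m/\log\log m)$ comparisons per pair in the worst case, and that sorting is optimal up to a constant over a wide range of list lengths. The lower bounds carry over to college admissions and to roommates with incomplete lists, which contain our model.

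We do not know whether the factor $\log\log m$ can be removed. It arises because each of the $k$ doublings is followed by about $\log k$ steps of spreading. Complete lists and randomized procedures appear to require different ideas: our markets have many more agents than levels, and our adversary chooses each case after seeing the designer's guess.

\appendix

\section{Proofs}

\subsection*{Proof of Theorem \ref{thm:main}}

Sorting all lists and running DA gives the upper bound. For bounded $d$, the lower bound follows from $\lfloor m/2\rfloor$ disjoint copies of one school with two students. We therefore assume that $d$ is large.

Let $k=\lfloor(\log d)/2\rfloor$. Then $2L\le4r2^k\le d$ and $p\ge k$. Both $P$ and $S$ are at most $2^{O(h)}=d^{O(\log\log d)}$. If $C$ is large enough, $G=\lfloor m/(30S)\rfloor$ satisfies $G\ge\max\{P,8S\}$ and $GS\ge m/60$. Take the graph of Proposition \ref{prop:market}, with isolated pairs added to reach $m$. Consider a procedure that makes at most $T$ comparisons on this graph.

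Draw the levels of the hidden pairs independently and uniformly. We \emph{reveal} the $p$ bits of each level one at a time, starting with the most significant. Fixed levels count as fully revealed. When, for the $\lceil G/2\rceil$-th time, a pair of a given line becomes fully revealed with level $t$, we read the switch of that line at level $t$, using the rule of Proposition \ref{prop:switches}. We mark that pair if the answer is ``on.'' All other pairs are declared unmarked when they become fully revealed.

Comparisons in lists that do not depend on the labeling are answered directly. For any other comparison, consider the revealed prefixes of the two levels. While they do not disagree and are not both complete, reveal the next bit of a shortest one. At the end, either we know which level is larger, or the levels are equal and both marks have been decided. By part (1) of Proposition \ref{prop:market}, this determines the answer. The answers are at all times consistent with some labeling, so the procedure stops within $T$ comparisons.

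Everything done so far depends only on revealed bits, so the next bit is always uniform given the past. A bit added to a strictly shorter prefix therefore ends the current comparison with probability $1/2$. At least every second bit revealed during a comparison is of this kind. Hence each comparison reveals at most $4$ bits in conditional expectation, and the expected total is at most $4T$.

The number of pairs of a given line with a given level has mean $G$ and variance at most $G$. By Chebyshev's inequality and a union bound, with probability at least $1-4S/G\ge1/2$ all these numbers are at least $\lceil G/2\rceil$. We claim that, on this event, at least $S/153600$ switches have been read when the procedure stops.

Suppose not. Then the answers extend to valid settings with either outcome. Each unread switch has no marked pair yet, and has a pair that is not fully revealed, which we are free to mark. Both settings are thus realized by labelings consistent with all comparisons. By part (2) of Proposition \ref{prop:market}, the two profiles have no stable matching in common, a contradiction.

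Each switch that is read accounts for at least $G/2$ fully revealed pairs, and these sets of pairs are disjoint. Therefore
\[
4T\ \ge\ \frac12\cdot\frac{S}{153600}\cdot\frac G2\cdot p\ =\ \Omega(m\log d).
\]
\qed

\subsection*{Proof of Proposition \ref{prop:tables}}

First, part (1). A cell $t$ receives its case $\kappa$ when its first trigger is closed. Its other two triggers are sources in that case and are still open, so they later receive the tag $\kappa$. A cell is a trigger of at most one cell, so they receive no other tag. The last source of $t$ is closed after the case is assigned, and at that moment $t$ is closed and its value is copied into the appropriate slot of that source. Slot $j$ of a cell is written only on behalf of the unique cell that sees it with offset $j$. Thus the corresponding slots of the other three sources are zero. Part (1) follows by induction from the leaves.

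Now, part (2). Fix a moment at which the root cell is closed. If a non-leaf cell is closed and has case $\kappa$, then its four sources and its trigger in child $\kappa$ are closed. In particular, all the cells listed in the last two blocks of Table \ref{tab:cases} are closed.

Fix $\alpha\in[5/16,7/16]$. We define a random sequence of closed cells $t_0=0,t_1,\dots,t_h$ along a path from the root to a leaf. Write $e_i=t_i-\alpha N_i$. At step $i$, choose a child uniformly at random. Let $j$ be its lowest offset in Table \ref{tab:cases}, for the case of $t_i$, if $e_i\ge0$, and its highest offset otherwise. Let $t_{i+1}=\lambda_it_i+j$. The final leaf is uniformly distributed, and
\[
e_{i+1}=\lambda_ie_i+(j-\alpha),\qquad|j-\alpha|\le1.
\]
Given the past, the mean of $j-\alpha$ is $1/4-\alpha\le-1/16$ if $e_i\ge0$, and $1/2-\alpha\ge1/16$ otherwise.

Let $V_i=\exp(|e_i|/32)$, and consider a step with $\lambda_i=1$. If $|e_i|\ge1$, then $|e_{i+1}|-|e_i|$ lies in $[-1,1]$ and has conditional mean at most $-1/16$. Since $\exp(x)\le1+x+x^2$ for $|x|\le1$, the conditional mean of $V_{i+1}$ is at most $(1-2^{-9}+2^{-10})V_i$. If $|e_i|<1$, then $V_{i+1}\le2$. In both situations,
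\[
\mathbb E[V_{i+1}\mid\text{past}]\le(1-2^{-10})V_i+2.
\]

Divide the steps into $k$ phases, each consisting of one doubling followed by $r-1$ steps with $\lambda_i=1$. Suppose that a phase starts with $|e|\le D$. After the doubling, $|e|\le2D+1$. Since $r-1\ge32(2D+1)$, the conditional mean of $V$ at the end of the phase is at most
\[
\exp\Big(\frac{2D+1}{32}-\frac{r-1}{1024}\Big)+2048\le2049.
\]
By Markov's inequality, the phase ends with $|e|>D$ with conditional probability at most $2049\exp(-D/32)\le1/(4k)$. Hence, with probability at least $3/4$, every phase starts with $|e|\le D$. Given this, $|e_h|>300$ has probability at most $2049\exp(-300/32)<1/4$.

For every real $x\in[5N/16,7N/16]$, therefore, at least half of the $4^h$ leaves have a closed cell within distance $300$ of $x$. Each closed cell serves an interval of length $600$. Integrating over $x$ shows that the number of closed leaf cells is at least $(N/8)(4^h/2)/600=4^hN/9600$. \qed

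\subsection*{Proof of Proposition \ref{prop:switches}}

Switches at levels above $N$ are off. Each leaf cell $t$ has $2JR$ switches, namely those of its leaf at level $t$. Answer ``off'' to the first $JR/4$ of them that are read. Immediately afterwards, close the cell and fix its remaining switches so as to encode its value, as follows.

Call a counter \emph{available} if it has at least $J$ unread switches at level $t$. At most $R/4$ counters are unavailable. For each bit $j$ of the value that equals $1$, choose two available counters $i$ and $i+j$, both at distance more than $b$ from all counters chosen before. There are at least $R-b$ candidates for $i$. Unavailable counters exclude at most $R/2$ of them, and earlier choices exclude at most $2b\cdot2(2b+1)\le12b^2$. Since $R=28b^2$, a choice exists.

Turn on $J$ unread switches of each chosen counter at level $t$, and turn off all other switches of the cell. Two active counters are within distance $b$ only if they were chosen together, so the value is encoded correctly.

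Run this rule with $\beta=0$. If the root cell is closed, then by Proposition \ref{prop:tables} the number of switches read is at least
\[
\frac{JR}{4}\cdot\frac{4^hN}{9600}\ \ge\ \frac{S}{153600}.
\]
If it is open, $\beta$ has not been used. We may then choose either value for $\beta$ and read all remaining switches. By Proposition \ref{prop:tables}, the result is valid with outcome $\beta$. \qed

\subsection*{Proof of Proposition \ref{prop:market}}

The proof proceeds as follows. We first build a network in which a valid setting determines a self-consistent flow. We then turn the network into a market with capacities and contracts, in which that flow gives a stable assignment. Finally, we make the market one-to-one and count its pairs.

\subsubsection*{Step 1: The network}
Each table has a set of \textbf{nodes}. These include one \textbf{output} for each bit of its values and the \textbf{terms} described below. A leaf also has its $R$ counters as nodes, and a non-leaf table has four \textbf{selectors}. Selector $c$ is the \textbf{anchor} of all nodes of child $c$. The nodes of the root have a dummy anchor $\emptyset$. The anchor relation defines a forest on the nodes, and $U(v)$ denotes the set consisting of $v$ and its descendants. Each line runs to its counter from the anchor of that counter.

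A \textbf{signal} for a table is either one of its own nodes, or an output of one of its children together with an offset. A \textbf{wire} carrying a signal runs from the node named in the signal to a node of the table. The \textbf{load} $q(v)$ is the number of wires leaving $U(v)$. Each node has a \textbf{threshold} $\theta_v$.

To make $v$ the OR of some signals, we add $q(v)+1$ wires into $v$ for each signal and set $\theta_v=0$. To make it the AND of $\ell$ signals, we add the same wires and set $\theta_v=(\ell-1)(q(v)+1)$.

We add wires table by table, starting from the root, in the order given below. The load of a node is then known whenever it is used. The output of the root has load $0$.

Consider a non-leaf table. For distinct $c,\kappa\in\{1,2,3\}$, let $\sigma(c,\kappa)$ be the signal given by tag bit $\kappa$ of child $c$, with the offset of the trigger in that child.
\begin{enumerate}
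\item Each output is the OR of twelve terms of its own, indexed by $(\kappa,c)\in\{1,2,3\}\times\{1,2,3,4\}$.
\item Term $(\kappa,c)$ of an output is the AND of three signals. Two of them are $\sigma(c',\kappa)$ for $c'\in\{1,2,3\}\setminus\{\kappa\}$. The third is the corresponding bit of slot $\delta(\kappa,c)$ of child $c$, with offset $\delta(\kappa,c)$.
\item Selector $4$ is the AND of $\sigma(1,2)$ and $\sigma(3,2)$.
\item Let $\Lambda$ be one more than the number of wires added in (2) and (3). Selector $1$ receives $6\Lambda$ wires carrying $\sigma(2,1)$. Selector $3$ receives $6\Lambda$ wires carrying $\sigma(2,3)$. Selector $2$ receives $4\Lambda$ wires carrying $\sigma(1,3)$ and $4\Lambda$ carrying $\sigma(3,1)$. These three selectors have threshold $\Lambda$.
\end{enumerate}
In a leaf, output $j$ is the OR of terms $(i,j)$ for $1\le i\le R-j$, and term $(i,j)$ is the AND of counters $i$ and $i+j$. Counters have threshold $0$. Let $J$ be one more than the largest load of a counter.

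\subsubsection*{Step 2: The flow}
Fix a valid setting, with its consistent assignment and cases. The \textbf{current cell} of the root is $0$. If the current cell of a table has case $\kappa$, the current cells of its children are its sources.

Give each node a \textbf{bit}. Selector $c$ has bit $\delta(\kappa,c)$. The outputs have the bits of the value of the current cell. A counter has bit $1$ if it is active at the current cell. A signal given by a node of the table equals the bit of that node. A signal given by an output of child $c$ with offset $j$ equals
\begin{equation}\label{eq:signal}
\begin{cases}
\text{the bit of that output}&\text{if }\delta(\kappa,c)=j,\\
1&\text{if }\delta(\kappa,c)>j,\\
0&\text{if }\delta(\kappa,c)<j.
\end{cases}
\end{equation}
The bit of a term is the conjunction of its signals. The \textbf{flow} on a wire is its signal. The flow on a line is $1$ if its switch at the current cell is on, and $0$ otherwise. Let $F_v$ be the net flow into $U(v)$ along wires and lines.

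\begin{lem}\label{lem:flow}
A node $v$ has bit $1$ if and only if $F_v>\theta_v$.
\end{lem}

\begin{proof}
Every wire or line entering $U(v)$ ends at $v$, no line leaves $U(v)$, and the flow leaving $U(v)$ lies between $0$ and $q(v)$. Hence, if $v$ is an OR or an AND, then $F_v>\theta_v$ exactly when the disjunction or conjunction of its signals is $1$. This proves the claim for terms. A counter receives $J>q(v)$ if it is active and $0$ otherwise, which proves the claim for counters. For outputs of leaves it follows from validity.

Consider a non-leaf table whose current cell has case $\kappa$. By consistency and \eqref{eq:signal}, the signal $\sigma(2,\kappa')$ is $1$ exactly when $\kappa=\kappa'$. For $c\in\{1,3\}$, the signal $\sigma(c,\kappa')$ is $1$ exactly when $\kappa\in\{\kappa',c\}$. Thus the two signals $\sigma(\cdot,\kappa')$ are both $1$ exactly when $\kappa=\kappa'$. This proves the claim for selector $4$. It also shows that only terms $(\kappa,c)$ can have bit $1$, and that their bits are those of the slots of the sources. The claim for outputs follows from consistency.

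For selectors $1,2,3$, the wires in (4) contribute to $F_v$ the amounts
\[
(2,2,-4)\Lambda\ \text{ if }\kappa=1,\qquad(0,0,0)\ \text{ if }\kappa=2,\qquad(-4,2,2)\Lambda\ \text{ if }\kappa=3.
\]
The other wires subtract between $0$ and $\Lambda-1$. Comparison with the threshold $\Lambda$ gives $(1,1,0)$, $(0,0,0)$ and $(0,1,1)$, respectively, as in Table \ref{tab:cases}.
\end{proof}

\subsubsection*{Step 3: A market with capacities and contracts}
For now, a student and a school may be joined by several \textbf{contracts}. Agents rank their contracts, a student holds at most one, and a school holds at most its capacity. An assignment is stable if every contract that a student prefers to her assignment is with a school that is full and ranks it below all the contracts it holds.

Let $Y$ be the total number of wires and lines. Each node $v$ is a school. Its \textbf{cutoffs} are the pairs $(t,y)$, where $t$ is a cell of its table and $y\in\{-Y,\dots,Y\}$. All pairs are compared lexicographically. The bit of a cutoff is $1$ if $y>\theta_v$, and $0$ otherwise. A cutoff $(t,y)$ of a selector at depth $i$ \textbf{points to} the cell $\lambda_it+j$ of its child, where $j$ is the bit of the cutoff. This cell is nondecreasing in the cutoff. The dummy anchor has one cutoff, which points to cell $0$.

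Each contract with a node is \textbf{affordable} on an initial segment of its cutoffs. The node ranks contracts with longer segments higher, and breaks ties in a fixed way.

Give each wire from $u$ to $v$ a function $\phi$ of the two cutoffs $(t_u,y_u)$ and $(t_v,y_v)$, with values in $\{0,1\}$:
\[
\phi=1\iff\big(t_u,\text{ bit of }(t_u,y_u)\big)\ge(\tau,1).
\]
Here $\tau=t_v$ if $u$ and $v$ belong to the same table. If $v$ is at depth $i$ and the wire carries an output of a child with offset $j$, then $\tau=\lambda_it_v+j$. In addition, each node $u$ has $2Y$ \textbf{returns} running to its anchor, one for each integer $s$ with $-Y<s\le Y$. For these,
\[
\phi=1\iff(t_u,y_u)\ge(\text{cell pointed to by the anchor},\,s).
\]
Each $\phi$ is nondecreasing in the cutoff at its origin and nonincreasing in the cutoff at its destination.

Each wire or return from $u$ to $v$ is a student. She has one contract for each cutoff of $u$ and of $v$, affordable up to and including that cutoff. At either school she prefers lower cutoffs. She prefers the contract for cutoff $\pi'$ of $v$ to the contract for cutoff $\pi$ of $u$ exactly when $\phi(\pi,\pi')=1$. By monotonicity, this merges her two lists into a linear order. At any cutoffs, her best affordable contract is with $v$ if $\phi=1$, and with $u$ otherwise. If $v=\emptyset$, its contract stands for being unmatched, and we delete it together with everything below it.

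Next, consider a line from $u$ to $v$. It has students $x,x',s_g,s'_g$ and schools $w,a_g,a'_g$ of capacity one, for $1\le g\le G$. Its hidden pairs form a fixed simple $L$-regular bipartite graph between the students $s_g$ and the schools $a'_g$, which exists if $G\ge L$. Every other pair in Table \ref{tab:line} has one contract at each level. The students of the line prefer lower levels, and its own schools prefer higher levels. Within a level, the order is given by the table, with remaining ties broken in a fixed way.

\begin{table}[h]
\centering
\begin{tabular}{l|l||l|l}
Student & Order & School & Order\\ \hline
$x$ & $a_1,\dots,a_G,\ u$ & $a_g$ & $s_g,\ x$\\
$s_g$ & hidden pairs, $a_g$ & $a'_g$ & marked pair, $s'_g$, unmarked hidden pairs\\
$s'_g$ & $a'_g,\ w$ & $w$ & $s'_1,\dots,s'_G,\ x'$\\
$x'$ & $w,\ v$ & &
\end{tabular}
\medskip
\caption{Preferences within one level of a line, from best to worst.}\label{tab:line}
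\end{table}

The contract of level $t$ between $x$ and $u$ is affordable when the cutoff of $u$ points to a cell at most $t$. The one between $x'$ and $v$ is affordable when $t_v\le t$.

Finally, let $o(v)$ be the number of wires, returns and lines that start at node $v$, and let $\nu(v)$ be the number of nodes anchored at $v$. The capacity of $v$ is $o(v)+Y(\nu(v)-1)$, which is positive because $o(v)\ge2Y$.

\subsubsection*{Step 4: A stable assignment}
Fix a labeling whose switches are valid with outcome $\beta$. Give each node $v$ the cutoff $(t,F_v)$, where $t$ is the current cell of its table. By Lemma \ref{lem:flow}, the bit of this cutoff is the bit of $v$. Hence every anchor points to the current cell of its child, and $\phi$ equals the flow on every wire. Exactly $F_v+Y$ of the returns of $v$ have $\phi=1$. Assign each wire and return her best affordable contract, if she has one.

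In a line whose leaf has current cell $t$, use only contracts of level $t$. If the switch is off, match $x$ to $u$, $x'$ to $w$, and each $s_g$ to $a_g$ and $s'_g$ to $a'_g$. If it is on, let $(s_g,a'_{g'})$ be the marked pair. Change four assignments, matching
\[
x\text{ to }a_g,\qquad s_g\text{ to }a'_{g'},\qquad s'_{g'}\text{ to }w,\qquad x'\text{ to }v.
\]
In both situations, all schools of the line are full. The line places one student at $v$ if its flow is $1$, and one student at $u$ otherwise.

The net flow into the single node $v$ along wires and lines is $F_v-\sum_{v'}F_{v'}$, where $v'$ ranges over the nodes anchored at $v$. The number of students assigned to $v$ is therefore
\[
o(v)+\Big(F_v-\sum_{v'}F_{v'}\Big)+\sum_{v'}(F_{v'}+Y)-(F_v+Y)=o(v)+Y(\nu(v)-1).
\]
So every node is exactly full.

A node holds only affordable contracts. Any contract with a node that a student prefers to her assignment is unaffordable, and so it does not block. A school of a line ranks contracts of level below $t$ under the one it holds, and the students of the line do not want contracts of level above $t$. At level $t$, Table \ref{tab:line} leaves only the following contracts for a student to prefer:
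\begin{itemize}
\item $x$ may prefer a school $a_g$, which then holds $s_g$;
\item $s_g$ may prefer an unmarked hidden pair, whose school holds the marked pair or its own student $s'$;
\item $s'_{g'}$, when matched to $w$, prefers $a'_{g'}$, which holds the marked pair;
\item $x'$, when matched to $v$, prefers $w$, which holds $s'_{g'}$.
\end{itemize}
In each case the school prefers what it holds. The assignment is thus stable.

Designate the return with $s=1$ of the output of the root. That output has threshold $0$, so this student is unmatched exactly when $\beta=1$.

\subsubsection*{Step 5: A one-to-one market}
Replace each school of capacity $q$ by $q$ copies of capacity one, with the same ranking. In a student's list, replace each contract by its $q$ copies in order. Giving the $i$-th best contract held by a school to its $i$-th copy preserves stability.

Next, split every agent other than the students $s_g$ and the schools $a'_g$. An agent $z$ with contracts $f_1\succ\dots\succ f_\ell$ is replaced by agents $z_1,\dots,z_\ell$ on its side and $z'_1,\dots,z'_{\ell-1}$ on the other side, with lists
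\[
z_i:\ z'_{i-1}\succ f_i\succ z'_i,\qquad\qquad z'_i:\ z_i\succ z_{i+1},
\]
where entries that do not exist are omitted.

If $z$ held $f_j$, give $f_j$ to $z_j$, and match $z'_i$ to $z_i$ for $i<j$ and to $z_{i+1}$ for $i\ge j$. If $z$ was unmatched, match every $z'_i$ to $z_i$. Then $z_i$ prefers $f_i$ to its assignment exactly when $z$ did. No new pair blocks: whenever $z'_i$ has its second choice, $z_i$ holds $f_i$ or $z'_{i-1}$. Stability is therefore preserved. Moreover, $z_\ell$ is matched exactly when $z$ was. When the designated student is split, we designate her copy $z_\ell$.

The resulting graph is simple, since each $z_i$ carries one original contract and the only contracts between unsplit agents are the hidden pairs. Unsplit agents have $2L$ neighbors and all others have at most $3$. Only the lists of unsplit agents depend on the labeling, and they do so as stated in part (1). We have exhibited a stable matching in which the designated student is matched exactly when $\beta=0$. Since all stable matchings match the same agents, part (2) follows.

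\subsubsection*{Step 6: Size}
Let $Q_i$ be the maximum, over tables at depth $i$, of the sum of $q(v)+1$ over the outputs $v$ of the table. Then $Q_0=1$ and $b_i\le Q_i$. In Step 1, item (2) adds at most $72Q_i$ wires and item (3) adds at most $146Q_i$. Thus $\Lambda\le219Q_i$, and item (4) adds at most $4380Q_i$ wires. Since $b_{i+1}\le5Q_i$, we get $Q_{i+1}\le5000Q_i$.

It follows that $J$, $Y$, $S$, the number of nodes, and their capacities and numbers of cutoffs are all at most $2^{O(h)}$. None of them depends on $G$.

Before splitting, each line has $5GL$ contracts that involve an agent indexed by $g$, which makes $5GS$ in all. The number of other contracts, after copying the schools, is at most some $P\le2^{O(h)}$ that does not depend on $G$. We take $P\ge L$. Splitting adds at most two pairs for each end of each contract. For $G\ge P$, the number of acceptable pairs is therefore at most $5(5GS+P)\le30GS$. \qed

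\end{document}
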